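\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}

\title[Path compression and Marcus--Lushnikov processes]{Path compression, weighted unions, and the total merging costs of Marcus--Lushnikov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Marcus--Lushnikov process merges $n$ singletons into one cluster, and so provides a random input for Union--Find algorithms. We find the order of the expected cost of path compression, used without the weighting rule, along \emph{every} sequence of mergings: it is comparable to $n$ plus the sum of the logarithms of the sizes of the merged clusters. It follows that this cost is $\Theta(n\log n)$ in the random graph model. The same method shows that coin-flip linking is no better than arbitrary linking in the worst case, a strong form of a conjecture of Goel, Khanna, Larkin and Tarjan. For each kernel $K(x,y)\asymp x^\mu y^\nu$ ($x\le y$) with $\nu\le1$, we show that exactly one of path compression and Quick-Find-Weighted has linear expected cost, and that the other costs $\Theta(n\log n)$. Finally, testing all edges of the random graph process until it is connected costs $(1+o(1))\,n\log n\log\log n$.
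\end{abstract}

\maketitle

\section{Introduction, models and results}

A Union--Find structure keeps track of a partition of $n$ elements whose blocks, or \emph{clusters}, are merged two at a time. It lies at the core of Kruskal's algorithm, and of most programs that follow the components of a growing graph. Two classical devices speed it up. One is the \emph{weighting rule}, which makes the smaller cluster bear the work of a merging. The other is \emph{path compression}. Together they give almost linear time \cite{Ta}. Each one alone costs $\Theta(n\log n)$ in the worst case, for a linear number of operations \cite{Fi,TvL}. The average-case theory, which began with \cite{DR,KS,Y76}, asks when a single device is enough for linear time. We answer this question for inputs produced by a wide class of coalescence processes.

\subsection{Marcus--Lushnikov processes}
Let $K$ be a positive symmetric function on $\mathbb N^2$. The Marcus--Lushnikov process with kernel $K$ (see \cite{Al}) starts from the partition of $\{1,\dots,n\}$ into singletons, and any two clusters, of sizes $x$ and $y$, merge at rate $K(x,y)/n$. There are $n-1$ jumps. We write $S_k\ge s_k$ for the sizes of the clusters merged at the $k$-th one, and we call the sequence of partitions the \emph{history}.

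A history becomes an input for an algorithm once each merging is presented by an \emph{instruction}. This is a pair of elements, one chosen uniformly in each of the two clusters, all choices being independent. The kernel $xy$ then gives Yao's \emph{random graph model}, in which the edges of the complete graph come in random order and those that close a cycle are discarded. The kernel $x+y$ gives his \emph{spanning tree model} \cite{Y76,KS,CM}. The constant kernel gives the mergings studied by Doyle and Rivest \cite{DR}.

We consider the kernels for which, for some $a\ge1$,
\begin{equation}\label{K}
a^{-1}x^\mu y^\nu\le K(x,y)\le a\,x^\mu y^\nu\quad(x\le y),\qquad \mu\in\mathbb R,\quad \nu\le1 .
\end{equation}
These are the exponents of van Dongen and Ernst \cite{vDE}, with their restriction $\nu\le 1$. The constant, additive, multiplicative and Brownian kernels have $(\mu,\nu)=(0,0)$, $(0,1)$, $(1,1)$ and $(-\frac13,\frac13)$ respectively. We assume no homogeneity or regularity beyond \eqref{K}.

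\subsection{Analysis of merging costs}
We compare two algorithms, each using one device.
\begin{itemize}
\item \emph{Quick-Find-Weighted} relabels the elements of the smaller cluster. Its first $m$ mergings cost $C^{QFW}_{n,m}=s_1+\dots+s_m$.
\item \emph{Path Compression} stores each cluster as a rooted tree. A \emph{Find} follows the pointers from a given node to the root, and then makes every other visited node a child of the root. An instruction $(x,y)$ is executed by a Find from $x$, a Find from $y$, and a \emph{link}, which makes one of the two roots a child of the other according to a fair coin. The cost $C^{PC}_{n,m}$ is the number of nodes visited by the Finds of the first $m$ instructions.
\end{itemize}
When the two elements of an instruction come in random order, the coin is just the naive rule ``put the first root below the second''.

Knuth and Sch\"onhage \cite{KS} proved that $\E C^{QFW}_{n,n-1}$ is linear for the multiplicative kernel, and equivalent to $\pi^{-1}n\log n$ for the additive one. Bollob\'as and Simon \cite{BS} found the constant in the first case. In the additive case, Chassaing and Marchand \cite{CM} obtained concentration results and limit laws for several merging costs, and further limit laws are in \cite{FKP,KP}. The paper \cite{CM} ends by asking about total costs for a general kernel, which the convergence to Smoluchowski's equation is too coarse to describe. For Path Compression, Yao \cite{Y85} proved a linear bound in the spanning tree model. To our knowledge, its order in the random graph model was not known.

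Our first result shows that the cost of Path Compression, which depends on the shapes of the trees, is comparable on average to a merging cost that depends only on sizes. Set
\[
\Lambda_{n,m}=\sum_{k=1}^m\log(S_ks_k).
\]

\begin{theo}\label{main}
For every fixed history and every $m\le n-1$,
\[
\max\Big(2m,\ \frac{\Lambda_{n,m}}{12}\Big)\ \le\ \E C^{PC}_{n,m}\ \le\ 4m+3\Lambda_{n,m},
\]
where the expectation is over the instructions and the coins.
\end{theo}

The upper bound is a standard amortization, and the content of the theorem is the lower bound. Goel, Khanna, Larkin and Tarjan \cite{GKLT} proved that linking according to a random order on the elements is asymptotically as efficient as the weighting rule. They conjectured that coin-flip linking is not, and that it needs $\Omega(\log n/\log\log n)$ amortized time on suitable inputs. If one cluster absorbs the singletons one by one, Theorem~\ref{main} gives $\Omega(\log n)$. The same proof covers any number of Finds.

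\begin{coro}\label{coin}
Let $m\ge2n$. With path compression and coin-flip linking, the largest expected cost of a deterministic sequence of $m$ Finds and at most $n-1$ links on $n$ elements is
\[
\Theta\Big(m+\frac{m\log n}{\log(1+m/n)}\Big).
\]
\end{coro}
This is also the worst-case cost when the links are oriented by an adversary \cite{TvL}.

\subsubsection*{Total costs for a general kernel}
The next theorem settles the question of \cite{CM} for these two algorithms, at the level of orders of magnitude.

\begin{theo}\label{kernel}
Assume \eqref{K}. If $\nu=1$ and $\mu>0$, then
\[
\E C^{QFW}_{n,n-1}=\Theta(n),\qquad \E C^{PC}_{n,n-1}=\Theta(n\log n).
\]
In all other cases,
\[
\E C^{QFW}_{n,n-1}=\Theta(n\log n),\qquad \E C^{PC}_{n,n-1}=\Theta(n).
\]
\end{theo}
Thus exactly one of the two devices is enough. The theorem contains the linearity results of \cite{KS} and \cite{Y85}, and shows that in the random graph model Path Compression reaches its worst-case order on average.

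\subsubsection*{Detailed analysis for the random graph process}
Kruskal's algorithm must also test the edges that it discards. To take them into account, let independent uniform pairs $(x,y)\in\{1,\dots,n\}^2$ arrive at rate $n/2$, so that time is the mean degree. For each pair, perform a Find from $x$ and a Find from $y$. If the roots differ, put the first below the second. Let $C_n(T)$ be the number of nodes visited up to time $T$.

\begin{theo}\label{graph}
Uniformly for $1\le T\le3\log n$,
\[
\E\,\big|C_n(T)-n\log n\,\log T\big|=O(n\log n).
\]
In particular, if $\tau_n$ is the time at which the graph becomes connected, then
\[
\frac{C_n(\tau_n)}{n\log n\,\log\log n}\ \longrightarrow\ 1\quad\text{in probability.}
\]
\end{theo}

\subsection{Three regimes of kernels}
The dividing line in Theorem~\ref{kernel} is not gelation, that is, the loss of mass to very large clusters in bounded time. The kernel $(xy)^\alpha$ gels for $\frac12<\alpha<1$, and yet its costs have the same orders as for the constant kernel. The proof distinguishes three regimes.
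\begin{itemize}
\item If $\mu\le0$, the mean cluster size seen by an element is at most a power of $n/(n-k)$ after $k$ jumps.
\item If $\mu>0$ and $\nu<1$, mergings are local in scale. Large clusters may form early, but the mass reaches them through $\Theta(\log n)$ intermediate scales.
\item If $\mu>0$ and $\nu=1$, a giant cluster absorbs the small ones directly, as in Flory's model (see \cite{FL}). Few elements are relabelled many times, but a positive fraction of the Finds take place in a huge tree whose root keeps changing.
\end{itemize}

The lower bounds for Path Compression come from an entropy argument. A random Find in a cluster of size $x$ carries information $\log x$, and we bound the information carried by each pointer it reads. Information-theoretic lower bounds for Union--Find go back to \cite{FS}. The logarithmic weights that we use are classical in amortized analysis, see for instance \cite{GST}. A logarithmic average cost is known for the related operation of path reversal \cite{NTA}.

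Section~\ref{two} proves two inequalities for path compression, and Section~\ref{fixed} derives Theorem~\ref{main} and Corollary~\ref{coin} from them. Theorem~\ref{kernel} is proved in Sections~\ref{general} and \ref{flory}, and Theorem~\ref{graph} in Section~\ref{rg}. Logarithms are natural. The letters $c$ and $A$ denote positive constants that depend at most on $a,\mu,\nu$ and may change from line to line. In Sections~\ref{general}--\ref{rg}, $n$ is large.

\section{Two inequalities for path compression}\label{two}

\subsection{Weights}
The \emph{weight} of a node is the number of its descendants, itself included. Consider a Find $f$ that visits $v_0,\dots,v_\ell$, where $\ell=\ell_f$ and $v_\ell$ is the root. Its cost is $\ell_f+1$. Let $w_0<\dots<w_\ell$ be the weights of these nodes before the Find, so that $x_f=w_\ell$ is the size of the cluster. After the Find, the node $v_i$, $i<\ell$, has weight $u_i=w_i-w_{i-1}$, where $w_{-1}=0$. Set
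\[
\delta_f=\sum_{1\le i<\ell}\log\frac{w_i}{u_i}.
\]
The weight of a non-root node changes only when a Find goes through it. So the terms that concern a given node telescope, and their sum is at most the logarithm of the size of its cluster when it ceased to be a root. Let $I$ be the sum of these logarithms over all links. Then
\begin{equation}\label{release}
\sum_f\delta_f\le I\le n\log n .
\end{equation}

\begin{lemm}\label{upper}
For every Find $f$ and every $\beta>0$,
\[
(\ell_f-1)\log(1+\beta)\le\log x_f+\beta\delta_f .
\]
\end{lemm}

\begin{proof}
The function $\log\frac1\rho+\beta\log\frac1{1-\rho}$ on $(0,1)$ is minimal at $\rho=1/(1+\beta)$, where it is at least $\log(1+\beta)$. Take $\rho=w_{i-1}/w_i$ and sum over $1\le i<\ell$.
\end{proof}

\subsection{Entropy}
A \emph{schedule} is a finite list of operations, applied to $n$ singletons. Each operation is either a Find in a prescribed cluster, or a link of the root of a prescribed cluster below the root of another one. The Finds start from independent uniform nodes of their clusters.

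The \emph{root of an operation} is the root reached by the Find, or the root that receives the link. It is determined by the schedule. The \emph{index} $j(o)$ of an operation $o$ is one plus the number of \emph{later} operations with the same root. For a link we set $\ell_o=1$.

\begin{prop}\label{entropy}
Let $q_1,q_2,\dots$ be positive numbers with sum at most $1$. For every schedule with $F$ Finds,
\[
\sum_f\log x_f-I\ \le\ F\log2+\sum_o\E[\ell_o]\Big(2+\log\frac1{q_{j(o)}}\Big),
\]
where $f$ runs over the Finds and $o$ over all operations.
\end{prop}

\begin{proof}
We regard a Find as destroying the $\ell$ pointers that it reads and creating $\ell$ new ones, from $v_0,\dots,v_{\ell-1}$ to the root. This includes the last pointer, although its ends do not change. A link creates one pointer. With this convention each pointer is read at most once.

The $\ell_o$ pointers created by an operation $o$ form a \emph{batch}. They all lead to the root of $o$, and we give the index $j(o)$ to the batch and to its pointers. Distinct batches leading to the same node have distinct indices.

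Let $u_e$ be the weight of the origin of a pointer $e$. It stays constant as long as $e$ exists. If $e$ is created by a Find and its origin is $v_i$, we say that it has \emph{position} $i$ in its batch, and we set $w_e=w_i=u_0+\dots+u_i$. If $e$ is created by a link, we set $w_e=u_e$. With $\delta_e=\log(w_e/u_e)\ge0$, relation \eqref{release} says that the sum of $\delta_e$ over all pointers ever created is at most $I$.

Fix the forest just before a Find in a cluster of size $x$, and write $w(v)$ for the weight of $v$. A uniform node of the cluster can be produced by walking down from the root. At $v$, the walk stops with probability $1/w(v)$, and it crosses a pointer $e$ leading to $v$ with probability $u_e/w(v)$. Let $H(v)$ be the entropy of this choice. The walk goes through $v$ with probability $w(v)/x$, so the chain rule gives
\begin{equation}\label{chain}
\log x=\sum_v\frac{w(v)}x\,H(v).
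\end{equation}

We split the choice at $v$ into two steps. For a batch $b$ leading to $v$, let $U_b$ be the total weight of its surviving pointers. First, the walk stops or selects a batch. Comparing with the weights $\frac12$ and $\frac12q_{j(b)}$, Gibbs' inequality bounds the entropy of this step by
\[
\log2+\sum_b\frac{U_b}{w(v)}\log\frac1{q_{j(b)}} .
\]
Second, the walk selects a surviving pointer $e$ of $b$, with probability $u_e/U_b$. Let $U_e$ be the total weight of the surviving pointers of $b$ whose position is at most that of $e$. Then $U_e\le w_e$, and the intervals $(U_e-u_e,U_e]$ partition $(0,U_b]$. So the entropy of the second step is
\begin{align*}
\sum_e\frac{u_e}{U_b}\log\frac{U_b}{u_e}
&=\sum_e\frac{u_e}{U_b}\log\frac{U_b}{U_e}+\sum_e\frac{u_e}{U_b}\log\frac{U_e}{u_e}\\
&\le\int_0^1\log\frac1z\,dz+\sum_e\frac{u_e}{U_b}\,\delta_e
=1+\sum_e\frac{u_e}{U_b}\,\delta_e .
\end{align*}
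Altogether, summing over the pointers that lead to $v$,
\[
H(v)\le\log2+\sum_{e}\frac{u_e}{w(v)}\Big(1+\log\frac1{q_{j(e)}}+\delta_e\Big).
\]
Insert this in \eqref{chain}, and use $\sum_vw(v)/x=1+\sum_eu_e/x$. We get
\[
\log x\le\log2+\sum_e\frac{u_e}x\Big(2+\log\frac1{q_{j(e)}}+\delta_e\Big),
\]
where $e$ now runs over the pointers of the tree. Here $u_e/x$ is the probability that the Find reads $e$. Take expectations and sum over all Finds. Since no pointer is read twice, the sum over the pointers read is at most the sum over the pointers created. The terms $\delta_e$ contribute at most $I$, and the proposition follows.
\end{proof}

\section{Analysis of Path Compression along a fixed history}\label{fixed}

The index is counted backwards in time for a reason. The length of a Find is decided by the past, while its index is decided by the coins to come. In this section $q_j=1/(j(j+1))$, so that Jensen's inequality gives
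\begin{equation}\label{jensen}
\E\log(1/q_j)\le2\log(\E j+1)
\end{equation}
for any random index $j$.

\begin{proof}[Proof of Theorem~\ref{main}]
There are $2m$ Finds, and $\sum_f\log x_f=\Lambda_{n,m}$. The $k$-th link contributes $\log S_k$ or $\log s_k$ to $I$ with equal probabilities, so $\E I=\Lambda_{n,m}/2$. Lemma~\ref{upper} with $\beta=1$ and \eqref{release} give
\[
\E C^{PC}_{n,m}\le4m+\frac{3}{2\log2}\,\Lambda_{n,m}\le4m+3\Lambda_{n,m}.
\]

For the lower bound, note that the first $m$ instructions form a schedule once the coins are fixed. A root survives each merging of its cluster with probability $\frac12$, and each such merging involves at most two operations with that root. Hence, given everything that has happened up to and including an operation $o$, the index $j(o)$ is stochastically at most $1+2\Gamma$, where $\Gamma$ is geometric with mean $2$. By \eqref{jensen},
\[
\E\Big[\ell_o\Big(2+\log\frac1{q_{j(o)}}\Big)\Big]\le(2+2\log6)\,\E\ell_o\le6\,\E\ell_o .
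\]
Averaging Proposition~\ref{entropy} over the coins, we obtain
\[
\frac{\Lambda_{n,m}}2\le2m\log2+6\Big(m+\E\sum_f\ell_f\Big)\le6\,\E C^{PC}_{n,m},
\]
because $C^{PC}_{n,m}=2m+\sum_f\ell_f$. The bound $2m$ is obvious.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coin}]
The upper bound is Lemma~\ref{upper} with $\beta=m/n$, together with \eqref{release}.

For the lower bound, let $r=\lfloor m/n\rfloor-1\ge1$. For $k=1,\dots,n-1$, perform $r$ Finds from independent uniform elements of $\{1,\dots,k\}$, then a Find from $k+1$, and then link the two roots. Here $\sum_f\log x_f=r\log(n-1)!$ and $\E I=\frac12\log(n-1)!$. Given the past, the index of an operation with $\ell_o>0$ is stochastically at most $1+(r+1)\Gamma$. As above, the cost $C$ of the sequence satisfies
\[
\Big(r-\frac12\Big)\log(n-1)!\le\big(2+2\log(2r+4)\big)\,\E C .
\]
The starting nodes are independent of the coins, so some fixed choice of them costs at least as much on average. Add Finds at the end until there are $m$ of them, and recall that each Find costs at least $1$.
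\end{proof}

\section{Analysis of the total costs for a general kernel}\label{general}

Write $\Sigma=C^{QFW}_{n,n-1}$ and $\Lambda=\Lambda_{n,n-1}$. A size belongs to \emph{class} $i$ if it lies in $[2^i,2^{i+1})$. When an element is on the smaller side of a merging, the size of its cluster at least doubles. This can happen only once in each class, so
\begin{equation}\label{once}
\sum_{k:\ s_k\text{ in class }i}s_k\le n .
\end{equation}
Hence $n-1\le\Sigma\le n\log_2n$. Also $\Lambda\le2n\log n$, and $\E C^{PC}_{n,n-1}=\Theta(n+\E\Lambda)$ by Theorem~\ref{main}. To prove Theorem~\ref{kernel} it remains to show that
\begin{align}
&\E\Lambda\le An\quad\text{and}\quad\E\Sigma\ge cn\log n&&\text{if $\mu\le0$ or $\nu<1$},\label{goal1}\\
&\E\Lambda\ge cn\log n\quad\text{and}\quad\E\Sigma\le An&&\text{if $\mu>0$ and $\nu=1$}.\label{goal2}
\end{align}
The last of these four bounds is the subject of Section~\ref{flory}.

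\subsection{The case $\mu\le0$}
The function $\omega(x,y)=(x\wedge y)^\mu(x\vee y)^{\nu-1}$ is nonincreasing in each variable. The jump probabilities for $K$ and for $K_0=(x+y)\omega$ agree up to a factor $b=2a^2$. Consider a state with cluster sizes $x_1,\dots,x_N$, and let $Q=\sum x_i^2$. Denote by $\E_0$ the expectation for one jump from this state under $K_0$, and by $S\ge s$ the two merged sizes.

\begin{lemm}\label{cheb}
We have $\displaystyle\E_0[Ss]\le\frac Q{N-1}$ and $\displaystyle\E_0[Ss]\le\frac{2Q}n\,\E_0[s]$.
\end{lemm}

\begin{proof}
We use Chebyshev's association inequality: tilting a law by a nonincreasing function does not increase its mean. Put $\omega_{ij}=\omega(x_i,x_j)$ and
\[
g_j=\sum_{i\ne j}\omega_{ij},\qquad h_j=\sum_{i\ne j}x_i\omega_{ij}.
\]
Comparing term by term shows that $x_j\le x_l$ implies $g_j\ge g_l$ and $h_j\ge h_l$.

A jump under $K_0$ can be obtained by choosing an ordered pair $(i,j)$, $i\ne j$, with probability $x_j\omega_{ij}/Z$, where $Z$ is a normalizing constant. Given $j$, the mean of $x_i$ is at most $n/(N-1)$. The law of $j$ is the size-biased law $x_j/n$ tilted by $g_j$, so the mean of $x_j$ is at most $Q/n$. This gives the first bound. For the second,
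\[
Z\,\E_0[Ss]=\sum_jx_j^2h_j\le\frac Qn\sum_jx_jh_j=\frac{2Q}n\sum_{i<j}x_ix_j\omega_{ij}\le\frac{2Q}n\,Z\,\E_0[s],
\]
since $xy\le(x+y)(x\wedge y)$.
\end{proof}

Let $Q_k$ be the value of $Q$ before the $k$-th jump, when $N-1=n-k$. Then $Q_1=n$, $Q_n=n^2$ and $Q_{k+1}=Q_k+2S_ks_k$. The first bound of Lemma~\ref{cheb} gives $\E Q_{k+1}\le(1+\frac{2b}{n-k})\,\E Q_k$, and therefore
\[
\E Q_k\le n\Big(\frac n{n-k}\Big)^{2b},\qquad\E[S_ks_k]\le b\Big(\frac n{n-k}\Big)^{2b+1}.
\]
Since $\sum_k\log\frac n{n-k}\le n$, Jensen's inequality yields $\E\Lambda\le An$. The second bound of the lemma gives
\[
\log n=\sum_k\E\log\frac{Q_{k+1}}{Q_k}\le\sum_k\E\,\frac{2S_ks_k}{Q_k}\le\frac{4b^2}n\,\E\Sigma .
\]
This proves \eqref{goal1} for $\mu\le0$.

\subsection{The case $\mu>0$, $\nu<1$}
We start from an estimate of a kind used in proofs of gelation \cite{EMP,Je}. Let $N_i(t)$ be the number of clusters of class $i$, and $\hat N_i=N_i\un_{N_i\ge2}$. Two clusters of class $i$ merge at rate at least $c2^{i(\mu+\nu)}/n$, and by \eqref{once} there are at most $n2^{-i}$ such mergings. As $\hat N_i^2\le2N_i(N_i-1)$, we get, for all $\mu$ and $\nu$,
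\begin{equation}\label{L2}
\E\int_0^\infty\hat N_i(t)^2\,dt\le An^2\,2^{-i(1+\mu+\nu)}.
\end{equation}
A merging has \emph{type} $(i,j)$ if $s_k$ is in class $i$ and $S_k$ in class $j$. It is \emph{regular} if neither cluster is alone in its class. By \eqref{L2} and the Cauchy--Schwarz inequality, the expected number of regular mergings of type $(i,j)$ is at most
\begin{equation}\label{local}
\frac An\,2^{i\mu+j\nu}\,\E\int_0^\infty\hat N_i\hat N_j\,dt\le An\,2^{-i}\,2^{-\kappa(j-i)},\qquad\kappa=\frac{1+\mu-\nu}2>0 .
\end{equation}

Set $\nu_+=\nu\vee0$, $\delta=(1-\nu_+)/4$, $D=\mu+|\nu|$ and $M=n^{\delta/(4D+2)}$. Call a merging \emph{exceptional} if it is not regular and $s_k\le M$.

\begin{lemm}\label{exc}
The expected number of exceptional mergings is $O(n^{1-\delta})$.
\end{lemm}

\begin{proof}
Let $P$ be the number of clusters of size at most $M$. It never increases, and it decreases at each exceptional merging. So at most $n^{1-\delta}$ of these occur after $P$ has fallen to $n^{1-\delta}$. Before that time, the total jump rate is at least $cM^{-D}n^{1-2\delta}$. At most $1+\log_2n$ clusters are alone in their class, so exceptional mergings occur at a rate at most $AM^Dn^{\nu_+}\log n$. Each jump is thus exceptional with conditional probability at most $AM^{2D}n^{-2\delta}\log n=O(n^{-\delta})$.
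\end{proof}

By \eqref{once}, at most $4n/M$ mergings have $s_k>M$. These and the exceptional ones contribute $o(n)$ to $\E\Lambda$. By \eqref{local}, the others contribute at most
\[
An\sum_{i\le j}(i+j+2)\,2^{-i}\,2^{-\kappa(j-i)}=O(n).
\]

For $\Sigma$, follow the sum of $x\log(x\wedge M)$ over all cluster sizes $x$. It grows from $0$ to $n\log M$. It is unchanged by a merging with $s_k>M$. A merging of type $(i,j)$ raises it by at most
\[
s_k\log\frac{S_k+s_k}{s_k}+S_k\log\frac{S_k+s_k}{S_k}\le s_k(j-i+3).
\]
On average, the exceptional mergings contribute $O(Mn^{1-\delta}\log n)=o(n)$. By \eqref{local}, the regular ones with $s_k\le M$ and $j-i>d$ contribute at most $\frac14n\log M$, if the constant $d$ is large enough. The remaining ones contribute at most $(d+3)\,\E\Sigma$. Hence $(d+3)\,\E\Sigma\ge\frac12n\log M$, and \eqref{goal1} is proved.

\subsection{The case $\mu>0$, $\nu=1$: Path Compression}
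Let $r_t(x)$ be the fraction of the elements whose cluster has size at least $x$ at time $t$. It is nondecreasing in $t$. Class $i$ holds a fraction at most $2^{i+1}(\hat N_i+1)/n$ of the elements, so \eqref{L2} gives
\[
T\,\E\big[1-r_T(\sqrt n)\big]\le\E\int_0^T\big(1-r_t(\sqrt n)\big)dt\le A\sqrt T\sum_i2^{-i\mu/2}+\frac{4T}{\sqrt n}.
\]
We can therefore fix a constant $T$ such that $r_T(\sqrt n)\ge\frac12$ with probability at least $\frac34$.

A given singleton merges at rate at most $a$. So $\log(N_0+2)$ jumps at rate at most $aN_0$, and each jump lowers it by at most $2/N_0$. Its expected decrease up to time $T$ is at most $2aT$. By Markov's inequality, $N_0(T)+2\ge ne^{-8aT}$ with probability at least $\frac34$.

With probability at least $\frac12$ both events occur. Each remaining singleton then merges with clusters of size at least $\sqrt n$ at rate at least $1/(2a)$. With probability at least $1/(2a^2)$, its first merging is of this kind, and contributes at least $\frac12\log n$ to $\Lambda$. Hence $\E\Lambda\ge cn\log n$.

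\section{Linearity of Quick-Find-Weighted for $\mu>0$, $\nu=1$}\label{flory}

Let $nG_t$ be the size of a largest cluster, which we call the \emph{leader}. Let $B_t=\frac1n\sum x^{1+\mu}$, the sum being over the sizes of all the other clusters. The leader absorbs a given cluster of size $x$ at rate at least $x^\mu G_t/a$. So the drift of $G_t$ is at least $B_tG_t/a$, and the drift of $\log G_t$ is at least $B_t/(2a)$. Therefore
\begin{equation}\label{leader}
\E\int_0^\infty B_tG_t\,dt\le a,\qquad\E\int_0^\infty B_t\,dt\le2a\log n .
\end{equation}
The main point is that a large mass cannot reach a large scale unless a comparable mass already lies in the leader.

\begin{prop}\label{front}
There are $\eps,\eps'>0$ such that, with probability $1-O(n^{-\eps'})$, for all $t\ge0$ and $x\ge1$,
\[
r_t(x)\le\max\big(16\,G_t,\ 4n^{-\eps'},\ 4x^{-\eps}\big).
\]
\end{prop}

\begin{proof}[End of the proof of Theorem~\ref{kernel}]
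The event on which Proposition~\ref{front} fails contributes $o(n)$ to $\E\Sigma$, since $\Sigma\le n\log_2n$. Outside it, we sort the mergings according to which of the three terms bounds $r_{t-}(s_k)$, where $t$ is the time of the merging.

A cluster of size $x$ merges with one at least as large at rate at most $ax^\mu r_t(x)$, and the smaller side may always be taken different from the leader. By \eqref{leader}, the mergings with $r_{t-}(s_k)\le16G_{t-}$ contribute at most $16a^2n$ to $\E\Sigma$. Those with $r_{t-}(s_k)\le4n^{-\eps'}$ contribute at most $8a^2n^{1-\eps'}\log n$.

Finally, consider a merging with $s_k$ in class $i$ and $r_{t-}(s_k)\le4s_k^{-\eps}$. It raises $r(2^{i+1})$ by at least $s_k/n$, and
\[
r_{t-}(2^{i+1})+s_k/n\le r_{t-}(s_k)\le4\cdot2^{-\eps i}.
\]
For fixed $i$, these mergings thus cost at most $4n2^{-\eps i}$ in total. Summing over $i$ completes the proof of \eqref{goal2}.
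\end{proof}

The rest of this section proves Proposition~\ref{front}. We shall choose constants $T,\eta,\zeta,\lambda$ and then $\eps\le\min(\frac13,\frac\mu2)$, in this order. They depend only on $a$ and $\mu$.

\subsection{An approximate Smoluchowski equation}
Let $\pi_t$ be the distribution of the size of the cluster of a uniform element, given the state at time $t$. Thus $r_t(x)=\pi_t[x,\infty)$. Set
\[
\mathcal D(\pi,f)=\iint\frac{K(x,y)}y\big(f(x+y)-f(x)\big)\,\pi(dx)\,\pi(dy).
\]
Let $f$ take values in $[0,1]$ and be constant on $[L,\infty)$. The process $\langle\pi_t,f\rangle$ makes fewer than $n$ jumps, each of size at most $2L/n$. Its drift is $\mathcal D(\pi_t,f)$, up to a diagonal term bounded by $aL^{1+\mu}/n$. Put $\theta=1/(8+8\mu)$. If $L\le n^\theta$, Doob's inequality shows that, with probability $1-O(n^{-1/2})$,
\begin{equation}\label{approx}
\Big|\langle\pi_t,f\rangle-\langle\pi_s,f\rangle-\int_s^t\mathcal D(\pi_u,f)\,du\Big|\le n^{-1/8}\qquad\text{whenever }s\le t\le s+\sqrt n .
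\end{equation}
We use this for $\un_{[L,\infty)}$, $\phi(\cdot/L)$ and $\psi(\cdot/L)$, for all powers of two $L\le n^\theta$. Here $\phi$ is $0$ on $[0,\frac14]$, is $1$ on $[\frac12,\infty)$, and is linear in between, while
\[
\psi(x)=\un_{x\ge\eta}\,\big(e^{-\lambda x}-e^{-\lambda}\big)_+ .
\]
From now on we work on the event where \eqref{approx} holds for these $O(\log n)$ functions, and where $\int_0^\infty B_t\,dt\le n^{\theta\mu/4}$. By \eqref{leader}, its complement has probability $O(n^{-c})$.

\subsection{The first crossing of a barrier}
Let $b_i=2\cdot2^{-\eps i}$, and fix $i_1$ with $2^{i_1}\le n^{\theta/2}$. Let $t^*$ be the first time at which $r_t(2^i)\ge b_i$ for some $0\le i\le i_1$, and suppose that $t^*<\infty$. Set $L=2^i$ and $b=b_i$ for such an $i$. Then $n^{-1/48}\le b\le1$, and hence $L\ge8$. We shall prove that
\begin{equation}\label{claim}
G_{t^*}\ge b/8 .
\end{equation}

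We change units: sizes are measured in units of $L$, the mass of $\pi_t$ in units of $b$, and time in units of $L^{-\mu}/b\le1$. We also move the origin of time to $t^*$. The kernel becomes $K(Lx,Ly)/L^{1+\mu}$, which obeys the same bounds \eqref{K}. On time intervals of length at most $T$, relation \eqref{approx} keeps its form, with an error $o(1)$ that is uniform in $L$.

In the new units $r_0(1)\ge1$, and for every $x\in\{1,\frac12,\frac14,\dots\}$,
\begin{equation}\label{barrier}
r_t(x)\le x^{-\eps}\quad(t<0),\qquad r_0(x)\le x^{-\eps}+o(1).
\end{equation}
The last bound holds because jumps are small. As $\eps\le\mu/2$, summing over classes gives, for the same values of $x$,
\begin{equation}\label{small}
\int_{y<x}y^\mu\,\pi_t(dy)\le Ax^{\mu/2}\qquad(t<0),
\end{equation}
with $A$ independent of $\eps$.

\begin{lemm}\label{forward}
There is a constant $T$, depending only on $a$ and $\mu$, such that $r_{-T}(\frac14)\ge\frac12$ implies \eqref{claim}.
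\end{lemm}

\begin{proof}
Let $x_l=2^{l-2}$ and $\beta_l=\frac14(1+2^{-l\mu/4})$, so that $x_0=\frac14$ and $\beta_0=\frac12$. Suppose that $r(x_l)$ has reached $\beta_l$, and that $Lx_{l+1}\le n^\theta$. As long as $r(x_{l+1})<\beta_{l+1}$, we have $\pi_t[x_l,x_{l+1})\ge c2^{-l\mu/4}$, and so
\[
\mathcal D\big(\pi_t,\un_{[x_{l+1},\infty)}\big)\ge a^{-1}x_l^\mu\,\pi_t[x_l,x_{l+1})^2\ge c2^{l\mu/2}.
\]
By \eqref{approx}, $r(x_{l+1})$ reaches $\beta_{l+1}$ within a time $A2^{-l\mu/2}$. Let $T-1$ be the sum of these times over all $l\ge0$.

By time $-1$, a fraction at least $b/4$ of the elements then lie in clusters of true size at least $n^\theta/2$. If \eqref{claim} failed, we would have $B\ge(n^\theta/2)^\mu b/8$ during the last unit of time, whose true length is $L^{-\mu}/b$. This would give $\int B_t\,dt\ge cn^{\theta\mu/2}$, which is excluded.
\end{proof}

Let $-T_*$ be the later of $-T$ and the time at which the process starts.

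\begin{lemm}\label{backward}
For suitable $\eta,\lambda$ and $\eps$, we have $r_{-T_*}(\frac14)\ge\frac12$.
\end{lemm}

\begin{proof}
The integrand of $\mathcal D(\pi_t,\phi)$ vanishes unless $x<\frac12$ and $x\vee y>\frac18$, and it is then at most $2a(x\wedge y)^\mu$. Let $\eta\le\frac14$ be a negative power of two. By \eqref{barrier} and \eqref{small},
\begin{equation}\label{flux}
\mathcal D(\pi_t,\phi)\le A_1\Big(\eta^{\mu/2}+\pi_t\big[\eta,\tfrac12\big)\Big)\qquad(t<0),
\end{equation}
where $A_1$ depends only on $a$ and $\mu$. Choose $\eta$ such that $A_1T\eta^{\mu/2}\le\frac18$.

At time $0$ there is almost no mass in $[\eta,1)$, by \eqref{barrier}. We show that there was little in $[\eta,\frac12)$ before. The increment $\psi(x+y)-\psi(x)$ is nonnegative unless $\eta\le x<1$, and in that case it is at least $-e^{-\lambda x}\min(1,\lambda y)$. Let $\zeta\le\eta$ be a negative power of two. For $\eta\le x<1$ and $t<0$, relations \eqref{barrier} and \eqref{small} give
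\[
\int\frac{K(x,y)}y\min(1,\lambda y)\,\pi_t(dy)\le a\lambda\int_{y<\zeta}y^\mu\,\pi_t(dy)+\frac a\zeta\,r_t(\zeta)\le\frac\lambda{4T}+\frac a{\zeta^2},
\]
provided $\zeta$ is small enough. This choice of $\zeta$ does not depend on $\lambda$. Set $V_t=\langle\pi_t,\psi\rangle+e^{-\lambda}/\eta$. For $t<0$ we have $\int_{[\eta,1)}e^{-\lambda x}\pi_t(dx)\le V_t$, and therefore
\[
\mathcal D(\pi_t,\psi)\ge-\Big(\frac\lambda{4T}+\frac a{\zeta^2}\Big)V_t .
\]
Moreover $V_0\le\eta^{-\eps}-1+e^{-\lambda}/\eta+o(1)$. By \eqref{approx} and Gronwall's lemma, applied backwards in time, we get for $-T_*\le t<0$
\[
\pi_t\big[\eta,\tfrac12\big)\le e^{\lambda/2}V_t\le e^{3\lambda/4+aT/\zeta^2}\Big(\frac{e^{-\lambda}}\eta+\eta^{-\eps}-1+o(1)\Big).
\]
Choose $\lambda$ large and then $\eps$ small, so that the right side is at most $1/(8A_1T)$ for large $n$. By \eqref{approx} and \eqref{flux},
\[
r_{-T_*}\big(\tfrac14\big)\ge\langle\pi_{-T_*},\phi\rangle\ge\langle\pi_0,\phi\rangle-\tfrac14-o(1)\ge\tfrac12 .\qedhere
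\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{front}]
Since $L\ge8$, the initial state has no cluster of true size at least $L/4$. So Lemma~\ref{backward} forces $T_*=T$, and Lemma~\ref{forward} gives \eqref{claim}.

Return to the original units. We have shown that $r_t(2^{i_1})\ge b_{i_1}$ implies $G_t\ge b_{i_1}/8$, whenever $2^{i_1}\le n^{\theta/2}$. Given $t$ and $x$ with $\rho=r_t(x)>0$, let $i_1$ be the least integer with $b_{i_1}\le\rho$. Then $\rho<2b_{i_1}$. If $2^{i_1}\le x\wedge n^{\theta/2}$, we get $G_t\ge\rho/16$. Otherwise $\rho\le4(x\wedge n^{\theta/2})^{-\eps}$. Any small enough $\eps'$ is now suitable.
\end{proof}

\section{Asymptotics of the cost in the random graph process}\label{rg}

In this section we prove Theorem~\ref{graph}. At time $t$, the edges are present independently with probability $1-e^{-t/n}$. Finds occur at total rate $n$. We need one standard estimate.

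\begin{lemm}\label{outside}
For $t\le n$, the expected number of elements in clusters of size at most $n/2$ is at most $An(1+t)e^{-t}$.
\end{lemm}

\begin{proof}
We may assume $t\ge8$. The singletons contribute $ne^{-t(n-1)/n}\le ne^{1-t}$. Counting spanning trees, the clusters of size $k\in[2,n/2]$ contribute at most
\[
k\binom nkk^{k-2}\Big(\frac tn\Big)^{k-1}e^{-tk/2}\le\frac nt\big(te^{1-t/2}\big)^k .
\]
Since $te^{1-t/2}\le\frac12$, the sum over $k\ge2$ is at most $Ante^{-t}$.
\end{proof}

\subsection{The upper bound}
Let $t_0$ be a large constant integer. For an integer $t\in[t_0,T]$, put $t'=t-4\log t$. A Find during $(t,t+1]$ is \emph{fresh} if its starting node was also the starting node of a Find during $(t',t]$. The expected number of Finds during $(t,t+1]$ that are not fresh is at most $nt^{-2}$.

Consider all the Finds that are not fresh, together with those before time $t_0$. Their expected number is $O(n)$. By Lemma~\ref{upper} with $\beta=1$ and \eqref{release}, their expected total cost is $O(n\log n)$.

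A pointer created after time $t'$ leads to a node that was a root at time $t'$, and the pointer issued from such a node, if any, was itself created after $t'$. Hence, for a fresh Find, all of $v_1,\dots,v_\ell$ were roots at time $t'$. If there were $N$ clusters at time $t'$, at most $N-1$ of these roots are ever linked, and each contributes at most $\log n$ to the quantities $\delta_f$. By Lemma~\ref{outside}, the sum of $\delta_f$ over the fresh Finds of $(t,t+1]$ has mean at most $At^5e^{-t}n\log n$.

Apply Lemma~\ref{upper} to these Finds with $\beta=e^tt^{-6}$, and sum over $t$. If $F_t$ is the number of Finds during $(t,t+1]$, we obtain
\[
C_n(T)\le\log n\sum_{t_0\le t\le T}\frac{F_t}{t-6\log t}+R,\qquad R\ge0,\quad\E R=O(n\log n).
\]
The $F_t/2$ are independent Poisson variables with mean $n/2$. So the sum has mean $n(\log T+O(1))$ and variance $O(n)$, and
\begin{equation}\label{plus}
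\E\big(C_n(T)-n\log n\log T\big)_+=O(n\log n).
\end{equation}

\subsection{The lower bound}
Let $T\le T_0=\frac14\log n$. Let $\sigma$ be the first time $s$ at which some cluster has size greater than $n-ne^{-s}/10$. For $s\le T_0+1$, the number of singletons at time $s$ has mean at least $ne^{-s}$, and its variance is at most a constant times its mean. Chebyshev's inequality at integer times, with monotonicity in between, gives $\PP(\sigma\le T_0)=O(n^{-3/4})$.

Condition on the arrival times and on the clusters that contain the two elements of each pair. The operations up to time $T\wedge\sigma$ then form a schedule. We apply Proposition~\ref{entropy} to it, with $q_j=c/(j(1+\log j)^2)$.

\begin{lemm}\label{index}
For an operation $o$ at time $t$, the conditional mean of $2+\log(1/q_{j(o)})$, given the process up to time $t$, is at most
\[
g(t)=t+2\log(t+2)+A .
\]
\end{lemm}

\begin{proof}
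Let $v$ be the root of $o$. While $v$ is the root of a cluster of size $x$, it is linked below another root at rate $\rho=x(n-x)/(2n)$, and operations with root $v$ occur at rate at most $2x$. At times $s<\sigma$, we have $\rho\ge\frac14$ and $2x\le40e^s\rho$.

Let $D$ be the time that elapses after $t$ until $v$ ceases to be a root or $T\wedge\sigma$ is reached. Let $Z$ be the sum of $e^{t-s}$ over the times $s>t$ of the operations of the schedule with root $v$. Conditionally on the past, $\E D\le4$, and $\E Z\le40e^t$ because $v$ is linked at most once. As $j(o)\le3+e^DZ$, we get
\[
\E\log j(o)\le\E D+\log(3+\E Z)\le t+A .
\]
Jensen's inequality takes care of the term $2\log(1+\log j(o))$.
\end{proof}

By Lemma~\ref{outside} and the bound on $\PP(\sigma\le T_0)$, the sum of $\log x_f$ over the schedule has mean at least $(T-A)\,n\log n$. In Proposition~\ref{entropy}, the terms $I$ and $F\log2$ and the contribution of the links all have mean $O(n\log n)$. Let $\mathcal L(t)$ be the expected sum of $\ell_f$ over all Finds up to time $t$. By Lemma~\ref{index},
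\[
J(T):=\int_0^Tg\,d\mathcal L\ \ge\ (T-A)\,n\log n\qquad\text{for all }T\le T_0 .
\]
Integrating by parts, and using $g'\ge1$, we find for $1\le T\le T_0$
\[
\mathcal L(T)=\frac{J(T)}{g(T)}+\int_0^T\frac{Jg'}{g^2}\,dt\ \ge\ n\log n\int_0^T\frac{(t-A)_+}{g(t)^2}\,dt\ \ge\ n\log n\,(\log T-A).
\]
By monotonicity, $\E C_n(T)\ge n\log n\,(\log T-A)$ for all $1\le T\le3\log n$. With \eqref{plus}, this proves the first assertion of Theorem~\ref{graph}. The second follows, since $\tau_n/\log n\to1$ in probability \cite{ER}.

\section{Concluding remarks}

Theorem~\ref{main} turns the average-case analysis of Path Compression into a question about cluster sizes. It applies to any law on histories, provided the instructions are uniform given the history. Several problems remain.

Theorem~\ref{kernel} gives orders of magnitude and not constants. Even in the random graph model, we have not shown that $\E C^{PC}_{n,n-1}/(n\log n)$ converges. We have also not treated the kernels with $\nu>1$, which we expect to behave like the multiplicative one. Finally, Proposition~\ref{entropy} uses the fact that new pointers always lead to a root. Path splitting and path halving \cite{TvL} do not have this property, and it would be interesting to know whether Theorem~\ref{main} holds for them.

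\begin{thebibliography}{99}

\bibitem{Al} D.~J. Aldous, Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists, \emph{Bernoulli} 5 (1999), 3--48.

\bibitem{BS} B. Bollob\'as and I. Simon, Probabilistic analysis of disjoint set union algorithms, \emph{SIAM J. Comput.} 22 (1993), 1053--1074.

\bibitem{CM} P. Chassaing and R. Marchand, Merging costs for the additive Marcus--Lushnikov process, and Union-Find algorithms, arXiv:math/0406094 (2004).

\bibitem{vDE} P.~G.~J. van Dongen and M.~H. Ernst, Dynamic scaling in the kinetics of clustering, \emph{Phys. Rev. Lett.} 54 (1985), 1396--1399.

\bibitem{DR} J. Doyle and R.~L. Rivest, Linear expected time of a simple union-find algorithm, \emph{Inform. Process. Lett.} 5 (1976), 146--148.

\bibitem{ER} P. Erd\H os and A. R\'enyi, On random graphs I, \emph{Publ. Math. Debrecen} 6 (1959), 290--297.

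\bibitem{EMP} M. Escobedo, S. Mischler and B. Perthame, Gelation in coagulation and fragmentation models, \emph{Comm. Math. Phys.} 231 (2002), 157--188.

\bibitem{FKP} J.~A. Fill, N. Kapur and A. Panholzer, Destruction of very simple trees, \emph{Algorithmica} 46 (2006), 345--366.

\bibitem{Fi} M.~J. Fischer, Efficiency of equivalence algorithms, in \emph{Complexity of Computer Computations}, Plenum Press, 1972, 153--168.

\bibitem{FL} N. Fournier and Ph. Lauren\c cot, Marcus--Lushnikov processes, Smoluchowski's and Flory's models, \emph{Stochastic Process. Appl.} 119 (2009), 167--189.

\bibitem{FS} M.~L. Fredman and M.~E. Saks, The cell probe complexity of dynamic data structures, \emph{Proc. 21st STOC} (1989), 345--354.

\bibitem{GST} D. Ginat, D.~D. Sleator and R.~E. Tarjan, A tight amortized bound for path reversal, \emph{Inform. Process. Lett.} 31 (1989), 3--5.

\bibitem{GKLT} A. Goel, S. Khanna, D.~H. Larkin and R.~E. Tarjan, Disjoint set union with randomized linking, \emph{Proc. 25th SODA} (2014), 1005--1017.

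\bibitem{Je} I. Jeon, Existence of gelling solutions for coagulation-fragmentation equations, \emph{Comm. Math. Phys.} 194 (1998), 541--567.

\bibitem{KS} D.~E. Knuth and A. Sch\"onhage, The expected linearity of a simple equivalence algorithm, \emph{Theoret. Comput. Sci.} 6 (1978), 281--315.

\bibitem{KP} M. Kuba and A. Panholzer, Analysis of the total costs for variants of the Union-Find algorithm, \emph{Proc. Conference on Analysis of Algorithms}, DMTCS Proc. AH (2007).

\bibitem{NTA} M. Naimi, M. Tr\'ehel and A. Arnold, A $\log(N)$ distributed mutual exclusion algorithm based on path reversal, \emph{J. Parallel Distrib. Comput.} 34 (1996), 1--13.

\bibitem{Ta} R.~E. Tarjan, Efficiency of a good but not linear set union algorithm, \emph{J. ACM} 22 (1975), 215--225.

\bibitem{TvL} R.~E. Tarjan and J. van Leeuwen, Worst-case analysis of set union algorithms, \emph{J. ACM} 31 (1984), 245--281.

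\bibitem{Y76} A.~C. Yao, On the average behavior of set merging algorithms, \emph{Proc. 8th STOC} (1976), 192--195.

\bibitem{Y85} A.~C. Yao, On the expected performance of path compression algorithms, \emph{SIAM J. Comput.} 14 (1985), 129--133.

\end{thebibliography}

\end{document}
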